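\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,fullpage}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ch}{\operatorname{char}}
\newcommand{\low}{\mathrm{low}}
\newcommand{\high}{\mathrm{high}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
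\numberwithin{equation}{section}

\title{Twisted Superpotentials Without the Koszul Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bocklandt, Schedler and Wemyss characterized $N$-Koszul twisted Calabi-Yau
algebras by means of twisted superpotentials. We remove the Koszul hypothesis,
over an arbitrary field. A graded algebra is twisted Calabi-Yau of dimension
$n\ge2$ if and only if it is a derivation-quotient algebra of a linearly twisted
superpotential on a finite graded quiver, for which the associated complex is a
resolution. This resolution is self-dual of length $n$. The arrows can be taken
in degrees $-1,\dots,n-1$, and this range is optimal for every $n$ and every
field. If the Nakayama automorphism is semisimple and the characteristic does
not divide the Gorenstein parameter, the resolution can be taken to be the
minimal one. Neither of these two conditions can be omitted.
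\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$ and a finite quiver. A linear combination $\Phi$ of nontrivial
paths has a unique expansion
\[
\Phi=\sum_a a\,\partial_a\Phi
\]
over the arrows $a$, and the coefficients $\partial_a\Phi$ are its partial
derivatives. Let $\sigma$ be an automorphism of the path algebra which is
\emph{linear}, meaning that it permutes the vertices and preserves the span of
the arrows. Then $\Phi$ is a \emph{twisted superpotential} if it is fixed by the
signed rotation $a_1\cdots a_m\mapsto\pm\sigma(a_m)a_1\cdots a_{m-1}$.

Derivatives of such elements are the usual source of relations for twisted
Calabi-Yau algebras. In this paper a \emph{graded algebra} is a locally finite
algebra $A=\bigoplus_{j\ge0}A^{(j)}$ whose part $A^{(0)}=S$ is a finite product
of copies of $k$. It is \emph{twisted Calabi-Yau} of dimension $n$ and Gorenstein
parameter $\ell$ if it has a finite resolution by finitely generated projective
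bimodules and
\begin{equation}\label{cy}
\RHom_{A^e}(A,A^e)[n]\cong{}_\nu A(\ell)
\end{equation}
for a graded automorphism $\nu$, the \emph{Nakayama automorphism}. Here ${}_\nu A$
is $A$ with the left action twisted by $\nu$. For $S=k$ this class contains all
Artin-Schelter regular algebras.

Building on Dubois-Violette \cite{DV} and Bocklandt \cite{Bo}, the paper
\cite[\S6]{BSW} proves over $\mathbb C$ that an algebra is $N$-Koszul and twisted
Calabi-Yau exactly when it is presented by derivatives of a twisted
superpotential and a certain complex, built from these derivatives, resolves it.

Without the Koszul condition one has to allow arrows of nonzero homological
degree, as in \cite[\S3.6]{Gi}. In this setting Van den Bergh \cite{VdB} showed
that complete, and in particular graded, Calabi-Yau algebras come from
superpotentials. His theorem requires trivial twist and characteristic zero. The
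twisted results known to us are confined to dimension at most $3$. Reyes and
Rogalski \cite{RR} found elements resembling twisted superpotentials for weighted
quivers, and asked for a more precise theory. Recently Tomonaga \cite[\S6]{To}
obtained twisted Ginzburg presentations in dimension $3$, for complete algebras
over any field. His twist is an automorphism of a completed path algebra that
need not be linear.

Our goal is to prove the equivalence of \cite{BSW} for all graded algebras, with
a linear twist. After setting up potentials on graded quivers
(\S\ref{potentials}), we show in Theorem \ref{main} that \emph{over any field, a
graded algebra is twisted Calabi-Yau of dimension $n\ge2$ if and only if it is a
derivation-quotient algebra of a twisted superpotential whose associated complex
is a resolution}. Nothing is assumed about the weights of the generators and
relations, or about $\nu$. The resolution is self-dual of length $n$, and the
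arrows lie in degrees $-1,\dots,n-1$. Theorem \ref{minimal} gives the minimal
resolution, with arrows in degrees $0,\dots,n-2$, when $\nu$ is semisimple and
$\ch k\nmid\ell$. In \S\ref{corollaries} we compare these statements with
\cite{BSW} and \cite{VdB}.

One would like to have the minimal form always, but we show in \S\ref{examples}
that this is false. Arrows of degree $-1$ are unavoidable for some algebra in
every dimension $n\ge 2$ and over every field. This happens even for
Artin-Schelter regular algebras over $\mathbb C$ generated in weight one. We do
not treat ungraded complete algebras.

The proof borrows from several sources. Following \cite{VdB}, we express the
Calabi-Yau class in the $X$-complex of Cuntz and Quillen \cite{CQ}, and reduce
the problem to making the differential of the top generator quadratic. Adding
contractible generators to turn a duality in homology into a strict one is an
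idea of Lambrechts and Stanley \cite{LS}. Our splitting of the arrows into two
dual halves is modelled on Keller's Calabi-Yau completions \cite{Ke}. The main new
step is to resolve the generators by injective modules over $k[\nu^{\pm1}]$. This
makes the twisted norm map surjective, and so replaces both averaging over $\nu$
and division by the length of a cycle.

\section{Graded potentials}\label{potentials}

\subsection{Models}
Let $e_i$ be the primitive idempotents of $S$, and write $\otimes=\otimes_S$. Our
$S$-bimodules $M$ have two gradings: the \emph{weight}, with components
$M^{(j)}$, and the homological \emph{degree} $|x|$, with components $M_i$.
Differentials preserve weight and have degree $-1$. Signs depend only on degree.
A graded algebra $A$ sits in degree $0$, and $\bar A$ is its part of positive
weight.

We view $T_SU$ as a path algebra by choosing a homogeneous basis of each
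$e_iUe_j$, and we change this basis of arrows when convenient. For $M$
finite-dimensional, a tensor in $M\otimes M\subset M\otimes_kM$ is
\emph{nondegenerate} if contraction with it is a bijection $M^*\to M$.

A \emph{model} is a dg algebra $G=(T_SU,d)$ such that $U$ has positive weights and
each $U^{(j)}$ is bounded in degree. Write $d=d_1+d_2+\cdots$ with
$d_mU\subset U^{\otimes m}$, and $H(U)=H(U,d_1)$. We use three standard facts.
\begin{itemize}
\item[(M1)] A morphism of models is a quasi-isomorphism if its linear part is one.
(Filter by path length.)
\item[(M2)] Let $D\colon G\to\Omega^1G=G\otimes DU\otimes G$ be the universal
derivation. The cone $\cP(G)$ of the map $\Omega^1G\to G\otimes G$,
$Du\mapsto u\otimes1-1\otimes u$, is a semifree bimodule resolution of $G$. One
has $\Tor^G(S,S)=S\oplus H(U)[1]$, and $d_2$ induces the reduced coproduct.
\item[(M3)] The cobar construction of the bar construction of $A$ is a model with
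a quasi-isomorphism to $A$, functorial in $A$. Its generators in degree $m-1$ are
$\bar A^{\otimes m}$.
\end{itemize}

\subsection{Potentials}
Given a permutation $\sigma$ of the vertices, call an element \emph{closed} if it
lies in $\bigoplus_ie_{\sigma i}Ge_i$. If $\omega$ is a closed cycle of weight
$\ell$ and degree $n-2$, let $G[\omega]$ be the model obtained by adjoining arrows
$z_i=e_{\sigma i}z_ie_i$ of weight $\ell$ and degree $n-1$, with $dz_i=\omega e_i$.

Now let $\sigma$ be a linear automorphism of $T_SU$, always understood to preserve
both gradings. Put
\[
[x,y]=xy-(-1)^{|x||y|}\sigma(y)x .
\]
On closed paths of length $m\geq1$ define
\[
\tau(xu)=(-1)^{|x||u|}\sigma(u)x\quad(u\in U),\qquad N=1+\tau+\dots+\tau^{m-1}.
\]
Then $\tau^m=\sigma$, and therefore
\begin{equation}\label{norm}
N(1-\tau)=(1-\tau)N=1-\sigma .
\end{equation}

\begin{definition}\label{datum}
A \emph{quiver with twisted superpotential}, of dimension $n$ and weight $\ell$,
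consists of a finite quiver $\tQ$ whose arrows have degrees and positive weights,
a linear automorphism $\sigma$ of $k\tQ=T_SU$, and two closed elements of weight
$\ell$:
\begin{itemize}
\item a nondegenerate tensor $\omega=\sum_aa\,a^*\in U\otimes U$ of degree $n-2$
with $\tau\omega=-\omega$;
\item an element $\Phi$ of degree $n-3$ with $\tau\Phi=\Phi$.
\end{itemize}
The $a^*$ form a second basis of $U$. We require that the derivation
\[
da^*=(-1)^{|a|}\partial_a\Phi
\]
satisfy $d^2=0$. We call $\Phi$ \emph{reduced} if it has no terms of length two.
\end{definition}

The condition $d^2=0$ is the master equation of \cite{Gi,VdB}. It is automatic
when all arrows have degree $0$ or $1$. As in \cite{BSW}, $\Phi$ is an invariant
element rather than a class modulo rotation; compare the hyperpotentials of
\cite{La}.

\begin{lemma}\label{dictionary}
In Definition \ref{datum}, $d\omega=0$ and $\sigma d=d\sigma$. Conversely, let
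$T_SU$ be a model with $U$ finite-dimensional. Let $\omega\in U\otimes U$ be a
nondegenerate cycle of weight $\ell$ and degree $n-2$, closed for some permutation
of the vertices. Then $\omega$ and $d$ come from a quiver with twisted
superpotential.
\end{lemma}

\begin{proof}
By nondegeneracy, the permutation extends to a unique linear automorphism $\sigma$
with $\tau\omega=-\omega$. For any derivation $d$ of degree $-1$ put
$\Psi=(d\otimes1)\omega$ and $\Phi=(1\otimes d)\omega=\sum(-1)^{|a|}a\,da^*$. Since
$(1\otimes d)\tau=\tau(d\otimes1)$ on closed tensors in $U\otimes U$, we have
$\Phi=-\tau\Psi$. Hence $d\omega=(1-\tau)\Psi$, which vanishes if and only if
$\tau\Phi=\Phi$. In that case \eqref{norm} shows that $\sigma$ fixes $\Phi$ and
$\omega$. So $(1\otimes\sigma d\sigma^{-1})\omega=(1\otimes d)\omega$, and
$\sigma d\sigma^{-1}=d$.
\end{proof}

\begin{definition}
For a quiver with twisted superpotential, put $\Gamma=k\tQ[\omega]$. Given a
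subquiver $Q\subset\tQ$ with the same vertices and with all arrows in degree $0$,
the \emph{derivation-quotient algebra} is
\[
\cD(\Phi,Q)=k\tQ\big/\big\langle\,\partial_a\Phi\ (a\in\tQ),\quad
b\ (b\in\tQ\setminus Q),\quad\omega e_i\,\big\rangle .
\]
Let $\pi\colon\Gamma\to\cD(\Phi,Q)$ be the dg algebra map extending the projection
by $\pi(z_i)=0$.
\end{definition}

For $n\ge3$ the relations $\omega e_i$ are redundant. Then $\cD(\Phi,Q)$ is $kQ$
modulo the derivatives $\partial_a\Phi$ with $|a|=n-3$, in which the arrows outside
$Q$ have been set to zero.

\subsection{Hochschild classes}\label{hochschild}
Let $G=T_SU$ be a model with a linear automorphism $\sigma$ commuting with $d$. Let
$X$ be the complex of closed elements of weight $\ell>0$. Let $Y$ be the weight
$\ell$ part of
\[
\Omega^1G\big/\operatorname{span}\{\eta y-(-1)^{|\eta||y|}\sigma(y)\eta:\
\eta\in\Omega^1G,\ y\in G\}.
\]
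There are chain maps $D\colon X\to Y$ and $b\colon Y\to X$, with $b(x\,Dy)=[x,y]$.
The rule $x\,Du\leftrightarrow xu$ identifies $Y$ with $X$ as a graded vector
space, though not as a complex. Under this identification
\[
D=N,\qquad b=1-\tau .
\]
By (M2), the cone of $b$ computes $\HH_*(G,{}_\sigma G)^{(\ell)}$. A class $c$ of
degree $n$ has an image $\bar c\in\HH_n(G,{}_\sigma S)\subset\Tor^G_n(S,S)$, which
is represented by the linear part of the $Y$-component of $c$.

The next lemma is the familiar Frobenius property of the Ext-algebra (see
\cite{LPWZ} and \cite[\S8]{VdB}), in the form that we need.

\begin{lemma}\label{frobenius}
Suppose that $G$ is homologically smooth. The morphism
$\RHom_{G^e}(G,G^e)[n]\to{}_\sigma G(\ell)$ corresponding to
$c\in\HH_n(G,{}_\sigma G)^{(\ell)}$ is an isomorphism if and only if
\begin{enumerate}
\item $H(U^{(j)})=0$ for $j>\ell$, and the $\bar ce_i$ form a basis of
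$H(U^{(\ell)})$;
\item the reduced coproduct of $\bar c$ is nondegenerate on
$\bigoplus_{j<\ell}H(U^{(j)})$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functor $-\otimes^L_{G^e}(S\otimes_kS)$ detects isomorphisms between modules
whose weights are bounded below, as one sees from the homology of lowest weight
of a cone. It turns our morphism into the cap product
$\Ext^i_G(S,S)\to\Tor^G_{n-i}(S,S)$ with $\bar c$. On the bar complex, this is
contraction with the coproduct of $\bar c$. Separating weights, the contraction
is bijective exactly when (1) and (2) hold.
\end{proof}

\section{Twisted Calabi-Yau algebras}\label{twisted}

We first define the complex that takes the place of the one in \cite[\S6]{BSW}.
For $\cD=\cD(\Phi,Q)$ put
\[
\cW=\cD\otimes_\Gamma\cP(\Gamma)\otimes_\Gamma\cD=\cD\otimes W\otimes\cD .
\]
The bimodule $W$ has a basis consisting of the vertices, in degree $0$, and the
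symbols $Dv$, in degree $|v|+1$, where $v$ is an arrow of $\tQ$ or one of the
$z_i$. If $dv=\sum\lambda\,v_1\cdots v_m$, the differential of $\cW$ is
\[
Dv\longmapsto\pi(v)\otimes1-1\otimes\pi(v)-\sum\lambda\sum_{r=1}^m
\pi(v_1\cdots v_{r-1})\otimes Dv_r\otimes\pi(v_{r+1}\cdots v_m).
\]
So its middle part is the matrix of second derivatives of $\Phi$. Multiplication
gives an augmentation $\cW\to\cD$. When the arrows have degrees $-1,\dots,n-1$, the
complex has the form
\begin{equation}\label{complex}
0\to\cD\otimes W_n\otimes\cD\to\cD\otimes W_{n-1}\otimes\cD\to\dots\to
\cD\otimes W_0\otimes\cD\to0 .
\end{equation}

\begin{theorem}\label{main}
Let $k$ be any field, $A$ a graded algebra and $n\ge2$. The following are
equivalent.
\begin{enumerate}
\item $A$ is twisted Calabi-Yau of dimension $n$ and Gorenstein parameter $\ell$.
\item $A\cong\cD(\Phi,Q)$ for a quiver with twisted superpotential of dimension
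$n$ and weight $\ell$, with arrows in degrees $-1,\dots,n-1$, such that
\eqref{complex} is a resolution of $A$.
\end{enumerate}
In this case $\pi\colon\Gamma\to A$ is a quasi-isomorphism, $\sigma$ induces the
Nakayama automorphism $\nu$ on $H(\Gamma)=A$, and there is an isomorphism of
complexes $\Hom_{A^e}(\cW,A^e)[n]\cong{}_\nu\cW(\ell)$.
\end{theorem}

Call $\nu$ \emph{semisimple} if it is diagonalizable over $\bar k$ on each
$A^{(j)}$.

\begin{theorem}\label{minimal}
Suppose in addition that $\nu$ is semisimple and $\ch k\nmid\ell$. Then in (2) one
can take $\Phi$ reduced, the arrows in degrees $0,\dots,n-2$, and $Q$ the subquiver
of all arrows of degree $0$. The complex $\cW$ is then the minimal resolution of
$A$.
\end{theorem}

We start with the implication $(2)\Rightarrow(1)$, which needs no bound on the
degrees.

\begin{lemma}\label{selfdual}
The map $\cW\to\cD$ is a quasi-isomorphism if and only if $\pi$ is. In that case
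$\cD$ is twisted Calabi-Yau of dimension $n$ and Gorenstein parameter $\ell$, with
$\nu=H(\sigma)$, and $\Hom_{\cD^e}(\cW,\cD^e)[n]\cong{}_\nu\cW(\ell)$ as complexes.
\end{lemma}

\begin{proof}
If $\pi$ is a quasi-isomorphism then so is $\cP(\Gamma)\to\cW$, because
$\cP(\Gamma)$ is semifree. Conversely, suppose that $\cW\to\cD$ is a
quasi-isomorphism. Applying $-\otimes_\cD S$ shows that $\cD\otimes^L_\Gamma S\to S$
is one too. Thus $-\otimes^L_\Gamma S$ kills the cone of $\pi$, and this cone is
acyclic by the lowest weight argument.

Assume that these conditions hold. Extend $\sigma$ to $\Gamma$ by
$\sigma(z_i)=z_{\sigma i}$. It commutes with $d$ by Lemma \ref{dictionary}. For
$z=\sum z_i$ we have $d(Dz)=N\omega=0$ in $Y$ and $b(Dz)=z-\sigma z=0$. So $Dz$
defines a class $c\in\HH_n(\Gamma,{}_\sigma\Gamma)$ with $\bar c=[z]$. The reduced
coproduct of $\bar c$ is the class of $\omega$. This class is nondegenerate, since
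$\omega$ gives an isomorphism of complexes from a shift of $U^*$ to $U$. Lemma
\ref{frobenius} now gives \eqref{cy} for $\cD$.

Hence $\Hom_{\cD^e}(\cW,\cD^e)[n]$ and ${}_\nu\cW(\ell)$ are quasi-isomorphic
bounded complexes of finitely generated graded projective bimodules. Their terms
are isomorphic, by the pairings $e_i\leftrightarrow Dz_i$ and
$Da\leftrightarrow Da^*$. Each of them is the sum of the same minimal complex and a
contractible complex. A bounded contractible complex of such projectives is
determined by its terms, so the two complexes are isomorphic.
\end{proof}

For the rest of the section $A$ is twisted Calabi-Yau. We treat two cases in
parallel: case I, in which nothing more is assumed, and case II, in which the
hypotheses of Theorem \ref{minimal} hold.

\subsection{Injective generators}
In case I, let $\cC$ be the category of $S$-bimodules $M$ with a locally finite
bijection $\sigma$ of the underlying vector space satisfying
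$\sigma(sms')=\nu(s)\sigma(m)\nu(s')$. In case II, let $\cC$ be the subcategory on
which $\sigma$ is diagonalizable over $\bar k$. Both categories are closed under
$\otimes$.

\begin{lemma}\label{injectives}
In case II every object of $\cC$ is injective. In case I, an object is injective if
and only if it is \emph{divisible}, meaning that $p(\sigma)$ is surjective for
every nonzero polynomial $p$. Every object has an injective resolution with two
terms, and tensor products of injectives are injective.
\end{lemma}

\begin{proof}
The category is a product over the $\nu$-orbits of pairs of vertices. If the orbit
of $(i,j)$ has size $r$, then $M\mapsto e_iMe_j$ identifies the corresponding factor
with the category of torsion $k[T^{\pm1}]$-modules, where $T=\sigma^r$. In case II
only semisimple modules occur.

In case I we use that $k[T^{\pm1}]$ is a principal ideal domain. Its injective
torsion modules are the divisible ones, and every torsion module has a two-term
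resolution by these. Divisibility for $\sigma$ and for $\sigma^r$ agree, since
every nonzero polynomial in $\sigma$ divides a nonzero polynomial in $\sigma^r$.

Finally let $J$ be divisible and $M\in\cC$. As $J\otimes M$ is a quotient of
$J\otimes_kM$, it is enough to show that the latter is divisible. We may assume
that $\dim M<\infty$ and $k=\bar k$. Then $M$ has a $\sigma$-stable filtration with
one-dimensional quotients, and extensions of divisible modules are divisible.
\end{proof}

\begin{lemma}\label{transfer}
There is a model $G=T_SJ$ with a linear automorphism $\sigma$, joined to $(A,\nu)$
by equivariant quasi-isomorphisms, such that $J$ is injective in $\cC$ and $J^{(j)}$
lies in degrees $-1,\dots,n-2$ for $j<\ell$. In case II we can take $J$
finite-dimensional and $d_1=0$.
\end{lemma}

\begin{proof}
Let $T_SV\to A$ be the model (M3), with the automorphism induced by $\nu$. By Lemma
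\ref{frobenius}, $\Tor_i^A(S,S)^{(j)}$ is dual to $\Tor_{n-i}^A(S,S)^{(\ell-j)}$.
Since $\Tor_0$ has weight zero, $H(V^{(j)})$ lies in degrees $0,\dots,n-2$ for
$0<j<\ell$.

The category $\cC$ is hereditary, so $V^{(j)}$ is isomorphic to its homology in
the derived category. Let $J^{(j)}$ be the sum of two-term injective resolutions of
the $H_i(V^{(j)})$, placed in degrees $i$ and $i-1$. In case II take
$J^{(j)}=H(V^{(j)})$. There is a quasi-isomorphism $\iota\colon V^{(j)}\to J^{(j)}$
of complexes in $\cC$.

We construct a differential on $T_SJ$ and an equivariant morphism
$\psi\colon T_SV\to T_SJ$ with linear part $\iota$, by induction on weight. Suppose
this has been done below weight $j$. Let $E$ be the weight $j$ part of the model
generated by $J^{(1)},\dots,J^{(j-1)}$. It is a bounded complex of injectives by
Lemma \ref{injectives}. Therefore $\Hom_\cC(J^{(j)},E)\to\Hom_\cC(V^{(j)},E)$ is a
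quasi-isomorphism.

The map $g=\psi\circ(d-d_1)\colon V^{(j)}\to E$ is a cycle of degree $-1$ in the
second of these complexes. So there are a cycle $g'\colon J^{(j)}\to E$ and a map
$h\colon V^{(j)}\to E$ with $g-g'\iota=dh-hd_1$. Put $d=d_1+g'$ on $J^{(j)}$ and
$\psi=\iota+h$ on $V^{(j)}$. Then $d^2=0$ and $d\psi=\psi d$. By (M1), $\psi$ is a
quasi-isomorphism.
\end{proof}

\subsection{The top generator}
Call an arrow \emph{low}, \emph{middle} or \emph{high} according as its weight is
less than, equal to or greater than $\ell/2$.

\begin{lemma}\label{top}
Let $G=T_SJ$ be as in Lemma \ref{transfer}. There are a finite-dimensional
$\sigma$-stable subbimodule $U\subset\bigoplus_{j<\ell}J^{(j)}$ generating a
submodel, and a closed cycle $\omega\in T_SU$ of weight $\ell$ and degree $n-2$,
with the following properties.
\begin{enumerate}
\item $(T_SU)[\omega]$ is quasi-isomorphic to $A$.
\item The class of the quadratic part of $\omega$ is nondegenerate on $H(U)$.
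\item $\omega=\mu+\sum_{a\ \low}[f_a,a]$, where $\mu\in U^{(\ell/2)}\otimes
U^{(\ell/2)}$ and $f_a\in T_SU$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use the complexes $X,Y$ of \S\ref{hochschild}. A closed path in $X$ has a sequence
of weights $(j_1,\dots,j_m)$ with sum $\ell$. As a graded vector space, $X$ is a sum
of $\tau$-stable pieces $X_o$, one for each rotation class $o$ of such sequences.

In case I each $X_o$ is divisible, being a $\sigma$-stable summand of
$J^{\otimes m}$. By \eqref{norm},
\begin{equation}\label{EI}
N\text{ and }1-\tau\text{ are surjective on }X_o .
\end{equation}
In case II, $\tau$ generates an action of $\Z/m$ on the invariants $X_o^\sigma$. This
module is induced from the stabilizer of a sequence in $o$. The order of the
stabilizer divides $\ell$, so it is invertible in $k$. The Tate cohomology
therefore vanishes:
\begin{equation}\label{EII}
\ker N=\im(1-\tau)\quad\text{and}\quad\ker(1-\tau)=\im N\quad\text{on }X_o^\sigma .
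\end{equation}

\emph{Step 1: the Calabi-Yau class lies in the image of $D$.} The homology of $X$ is
concentrated in degree $0$. Hence $H_i(Y)=\HH_{i+1}(A,{}_\nu A)^{(\ell)}$ for $i\ge1$,
and this is zero for $i\ge n$. Let $c\in H_{n-1}(Y)$ be the class of \eqref{cy}. We
claim that $c$ is represented by a cycle $D\beta$ with $\beta\in X$. In case I this
is immediate from \eqref{EI}.

In case II, taking $\sigma$-invariants is exact. Moreover $1-\sigma=Db$ on $Y$
factors through $X$, so $c$ is invariant. Put $P=b(Y^\sigma)$ and $P'=D(X^\sigma)$.
By \eqref{EII} we have exact sequences of complexes
\[
0\to P\to X^\sigma\to P'\to0,\qquad0\to P'\to Y^\sigma\to P\to0 .
\]
For $i\ge n$, the second gives a surjection $H_{i+1}(P)\to H_i(P')$, and the first
gives $H_i(P')\cong H_{i-1}(P)$. As $P$ is bounded, descending induction shows that
$H_{n-1}(P)=0$. So $H_{n-1}(P')\to H_{n-1}(Y^\sigma)$ is onto. This proves the claim,
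with $\beta\in X^\sigma$.

Put $\omega=d\beta$. Then $N\omega=dD\beta=0$. The linear part $\beta_1$ of $\beta$ is
a $d_1$-cycle representing $\bar c$, so $\omega$ involves only arrows of weight less
than $\ell$. Its quadratic part is $d_2\beta_1$ plus a $d_1$-boundary. By Lemma
\ref{frobenius}, the class of this quadratic part is nondegenerate.

\emph{Step 2: the shape of $\omega$.} A path of weight $\ell$ and length at least
two is of one of three types: all its arrows are low, exactly one is not low, or
it is a product of two middle arrows. The types are preserved by $\tau$, so $N$ kills
the component of $\omega$ of each type. Let $\mu$ be the component of the third
type.

The component of the first type is $(1-\tau)$ of an element of the same type, by
\eqref{EI} or \eqref{EII}. Write the component of the second type as
$\sum_r\omega_r$, where in $\omega_r$ exactly $r$ arrows stand to the right of the
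arrow that is not low. The terms of $N\omega=0$ in which that arrow comes last give
$\sum_r\tau^r\omega_r=0$. Thus
\[
\sum_r\omega_r=\sum_r(1-\tau^r)\omega_r=(1-\tau)\sum_r\sum_{0\le s<r}\tau^s\omega_r ,
\]
and all paths in the last double sum end in a low arrow. Since
$(1-\tau)(fa)=[f,a]$, we obtain an expression as in (3).

\emph{Step 3: finiteness.} Any finite subset of $J^{(j)}$ lies in a
finite-dimensional $\sigma$-stable subcomplex $M$ such that $M\to J^{(j)}$ is a
quasi-isomorphism. To see this, start with the subcomplex in $\cC$ generated by the
subset and by representatives of the homology. Then, for increasing $i$, enlarge
$M_{i+1}$ by the subobject generated by preimages of a basis of
$M_i\cap d_1J^{(j)}$. This leaves $M_i$ unchanged and makes
$H_i(M)\to H_i(J^{(j)})$ injective. The process stops because $J^{(j)}$ is bounded.

Choose such subcomplexes $U^{(j)}\subset J^{(j)}$ for $j=\ell-1,\dots,1$ in turn.
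Take $U^{(j)}$ large enough to contain the arrows of weight $j$ that occur in the
expression (3) and in $dU^{(j')}$ for $j'>j$. Then $T_SU$ is a submodel, and (2) and
(3) hold. The morphism $(T_SU)[\omega]\to G$ with $z_i\mapsto\beta e_i$ is a
quasi-isomorphism by (M1) and Lemma \ref{frobenius}(1).
\end{proof}

\subsection{A quadratic form for $\omega$}

\begin{lemma}\label{quadratic}
For $U$ and $\omega$ as in Lemma \ref{top}, the model $(T_SU)[\omega]$ is
quasi-isomorphic to the algebra $\Gamma$ of a quiver with twisted superpotential
of dimension $n$ and weight $\ell$. Every arrow has degree $i$ or $n-2-i$ for some
$i$ with $U_i\ne0$. If $d_1=0$ on $U$, the superpotential is reduced.
\end{lemma}

\begin{proof}
\emph{Step 1: adding contractible generators.} Split the complex of $S$-bimodules
$\bigoplus_{j\le\ell/2}U^{(j)}$ as $H\oplus C$, where $d_1H=0$ and $C$ is
contractible. The summands need not be $\sigma$-stable. Choose the arrows
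compatibly with this splitting.

For each arrow $c$ of $C$ introduce an arrow $\kappa_c$ such that $\kappa_cc$ is a
closed path of weight $\ell$ and degree $n-2$. Let $K$ be their span. Give $K$ the
linear differential dual to that of $C$, so that $\sum\kappa_c\otimes c$ is a
$d_1$-cycle. Then $K$ is contractible, so this cycle equals $d_1\theta$ for a closed
element $\theta=\sum\theta_c\otimes c\in K\otimes C$.

Let $G'=T_S(U\oplus K)$. We do not extend $\sigma$ to $K$. The bracket $[x,y]$ is
still defined for $x\in G'$ and $y\in T_SU$, and satisfies
\begin{align}
d[x,y]&=[dx,y]+(-1)^{|x|}[x,dy],\label{leibniz}\\
[x,y_1y_2]&=[xy_1,y_2]+(-1)^{(|x|+|y_1|)|y_2|}[\sigma(y_2)x,y_1].\label{expand}
\end{align}
Put $\Theta=\sum[\theta_c,c]$ and $\omega'=\omega+d\Theta$. By \eqref{leibniz},
\[
d\Theta=\sum_c[\kappa_c,c]+\sum_c\pm[\theta_c,(d-d_1)c].
\]
All arrows in $(d-d_1)c$ are low. By \eqref{expand}, the second sum is a sum of
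brackets $[g,a]$ with $a$ a low arrow and $g$ decomposable. Hence
\begin{equation}\label{omegaprime}
\omega'=\mu'+\sum_{a\ \low}[f'_a,a],\qquad
\mu'=\mu+\sum_{c\ \mathrm{middle}}[\kappa_c,c].
\end{equation}
The linear part of $f'_a$ is $\lambda_a+\kappa_a$, where $\lambda_a\in U$ is the
linear part of $f_a$, and $\kappa_a=0$ for $a\in H$. The substitution
$z_i\mapsto z_i+\Theta e_i$ gives $G'[\omega']\cong G'[\omega]$. By (M1), the latter
is quasi-isomorphic to $(T_SU)[\omega]$.

\emph{Step 2: the high arrows.} The tensor $\sum(\lambda_a+\kappa_a)\otimes a$ is
the component of the quadratic part of $\omega'$ in
$(U\oplus K)^{\high}\otimes U^{\low}$. So it is a $d_1$-cycle, and it defines a
chain map from a shift of $(U^{\low})^*$ to $(U\oplus K)^{\high}$. This map is a
quasi-isomorphism by Lemma \ref{top}(2).

It is also injective. Indeed, the $K$-components show that an element of its kernel
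vanishes on $C$. Such an element is a cycle with zero homology class, so it
vanishes on $H$ too.

\emph{Step 3: the middle arrows.} We claim that $\mu'$ is nondegenerate on
$(U\oplus K)^{(\ell/2)}$. In this step $U,H,C,K$ denote the parts of weight $\ell/2$.
We have
\[
\mu'=\mu+\sum\kappa_c\otimes c\mp\sum\sigma(c)\otimes\kappa_c .
\]
Let $\varphi$ be a linear form with $(\varphi\otimes1)\mu'=0$. The $K$-component of
this equation says that $\varphi(\sigma C)=0$. As $\sigma C$ contains all boundaries,
$\varphi|_U$ is a cocycle. The $H$-component says that contracting the class of
$\mu$ with the class of $\varphi|_U$ gives zero. By Lemma \ref{top}(2), $\varphi$
vanishes on all cycles of $U$, in particular on $\sigma H$. So $\varphi|_U=0$. What
remains of the equation is $\sum\varphi(\kappa_c)c=0$, whence $\varphi=0$.

\emph{Step 4: changing generators.} Put
\[
U'=U^{\low}\oplus(U\oplus K)^{(\ell/2)}\oplus\operatorname{span}\{f'_a\}.
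\]
By Step 2 the linear parts of the $f'_a$ are independent. So $U'$ is a summand of a
bimodule $V$ that freely generates $G'$. By \eqref{omegaprime} and Step 3,
$\omega'$ is a nondegenerate element of $U'\otimes U'$. Write $\omega'=\sum u\,u^*$,
where $\{u\}$ and $\{u^*\}$ are bases of $U'$.

We show that $dU'\subset T_SU'$. Expand $d=\sum d_m$ with respect to $V$. The equation
$d\omega'=0$ gives
\[
\sum(d_mu)\,u^*=-\sum(-1)^{|u|}u\,d_mu^* .
\]
Suppose that $d_mU'\subset U'^{\otimes r}\otimes V^{\otimes(m-r)}$ for some $0\le r<m$.
Then the right side lies in $U'^{\otimes(r+1)}\otimes V^{\otimes(m-r)}$. Contracting
the last factor gives $d_mU'\subset U'^{\otimes(r+1)}\otimes V^{\otimes(m-r-1)}$.
Starting from $r=0$, we reach $d_mU'\subset U'^{\otimes m}$.

Thus $T_SU'$ is a submodel. The inclusion $(T_SU')[\omega']\to G'[\omega']$ is a
quasi-isomorphism by Step 2 and (M1). Now apply Lemma \ref{dictionary} to
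$(T_SU',\omega')$. The statement on degrees is clear from the definition of $U'$.
If $d_1=0$ on $U$, then $K=0$ and all differentials are decomposable, so $\Phi$ is
reduced.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{minimal}]
Lemma \ref{selfdual} gives $(2)\Rightarrow(1)$ and the last sentence of Theorem
\ref{main}. Assume (1). Lemmas \ref{transfer}, \ref{top} and \ref{quadratic} give a
quiver with twisted superpotential, $k\tQ=T_SU$, with arrows in degrees
$-1,\dots,n-1$ and with $\Gamma$ quasi-isomorphic to $A$.

Since $\Tor^A_0(S,S)=S$, the map $d_1\colon U_0\to U_{-1}$ is onto. Choose the
arrows of degree $0$ to consist of a basis $Q$ of its kernel and a basis of a
complement $U_0'$. Let $\mathfrak a\subset\Gamma$ be the ideal generated by $U_0'$ and
$U_{-1}$. It contains every element of negative degree, so it is a dg ideal. By
(M1), $\Gamma\to\Gamma/\mathfrak a$ is a quasi-isomorphism.

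The algebra $\Gamma/\mathfrak a$ lies in degrees $\ge0$, has homology only in degree
$0$, and has $H_0=\cD(\Phi,Q)$. Therefore $\pi$ is a quasi-isomorphism and
$\cD(\Phi,Q)\cong A$. By Lemma \ref{selfdual}, $\cW$ is a resolution.

In case II, $\Phi$ is reduced, so $U=H(U)$ lies in degrees $0,\dots,n-2$ and
$U_0'=0$. The differential of $S\otimes_A\cW\otimes_AS$ is induced by $d_1=0$, so
$\cW$ is minimal.
\end{proof}

\section{Corollaries and Remarks}\label{corollaries}

We now explain how the earlier results fit in. For $N$-Koszul algebras the minimal
form holds without the hypotheses of Theorem \ref{minimal}, in agreement with
\cite{BSW}.

\begin{corollary}
If $A$ is $N$-Koszul and twisted Calabi-Yau of dimension $n\ge2$, the conclusion of
Theorem \ref{minimal} holds for any $k$ and $\nu$.
\end{corollary}

\begin{proof}
Take a model of $A$ with $d_1=0$, by the construction of Lemma \ref{transfer} with
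the identity in place of $\nu$. By Lemma \ref{frobenius} it has the form
$(T_SU)[\omega]$, where $\omega$ has nondegenerate quadratic part. By Lemma
\ref{dictionary} it suffices to show that $\omega$ is quadratic.

An arrow of degree $t-1$ has weight $tN/2$ for even $t$, and weight $(tN-N+2)/2$ for
odd $t$. Consider a path in $\omega$ with $r$ arrows, of which $s$ have odd $t$. The
values of $t$ add up to $n-2+r$. If $N=2$, comparing weights gives $r=2$.

If $N>2$, then $n$ is odd, because the weights of $\Tor_1$ and $\Tor_{n-1}$ add up to
that of $\Tor_n$. So $s\equiv r+1\pmod2$, and $s\le r-1$. Comparing weights gives
$(r-2)N=(s-1)(N-2)\le(r-2)(N-2)$. Again $r=2$.
\end{proof}

Here $\cW$ and the resolution of \cite[\S6]{BSW} are isomorphic, both being minimal.
Next we extend the graded case of \cite[Theorems A and B]{VdB} to almost all
characteristics.

\begin{corollary}
Let $A$ be a graded Calabi-Yau algebra of dimension $n\ge3$ with $\ch k\nmid\ell$.
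Then Theorem \ref{minimal} holds with $\sigma$ the identity and with $\Phi$ the
cyclic symmetrization $Nw$ of a potential $w$. In particular the $\partial_a\Phi$ are
the cyclic derivatives of $w$.
\end{corollary}

\begin{proof}
Apply case II with $\nu=1$. In Lemma \ref{top} we have $\tau\mu=-\mu$, since
$N\omega=0$. In Lemma \ref{quadratic} we have $K=0$. So \eqref{omegaprime} is
antisymmetric in the new generators, and the twist produced by Lemma
\ref{dictionary} is the identity. The argument for \eqref{EII} then gives
$\Phi\in\im N$.
\end{proof}

\section{Examples}\label{examples}

We show that the degree range in Theorem \ref{main} and the hypotheses of Theorem
\ref{minimal} are needed. Since $|a|+|a^*|=n-2$, the only way to improve the range
would be to avoid negative degrees altogether. Say that $A$ has a \emph{nonnegative
superpotential} if Theorem \ref{main}(2) holds with all arrows in degrees $\ge0$.

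\begin{example}\label{plane}
Let $m\ge2$ and $A=k\langle x,y\rangle/(yx-xy-x^{m+1})$, where $x$ and $y$ have
weights $1$ and $m$. Take the quiver with one vertex and six loops
\[
\begin{array}{c|cccccc}
&x&x'&\xi&y&y'&\eta\\\hline
\text{weight}&1&1&1&m&m&m\\
\text{degree}&0&0&-1&0&0&1
\end{array}
\]
Let $\sigma(x')=x'+x$ and $\sigma(y)=y-y'$, and let $\sigma$ fix the other arrows.
Put
\[
\omega=[y,x]+[y',x']+[\eta,\xi],\qquad
\Phi=y'\xi+\xi y'-\sum_{i=0}^mx^i\xi x^{m-i}.
\]
This is a quiver with twisted superpotential of dimension $2$ and weight
$\ell=m+1$. The nonzero differentials of arrows are
\[
dx'=\xi,\qquad d\eta=x^m-y',\qquad dy=\sum_{i=0}^{m-1}x^i\xi x^{m-1-i}.
\]
For $Q=\{x,y,y'\}$ we get
\[
\cD(\Phi,Q)=k\langle x,y,y'\rangle/(y'-x^m,\ yx-xy-xy')=A .
\]
Setting $x'=\xi=\eta=0$ and $y'=x^m$ gives a quasi-isomorphism from $\Gamma$ to the
standard model of the Ore extension $A$. So $\cW$ is a resolution. Applying $\sigma$
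to the cycle $y-\sum_{i=0}^{m-1}x^ix'x^{m-1-i}$, we find
\[
\nu(x)=x,\qquad\nu(y)=y-\ell x^m .
\]

Suppose that $A$ had a nonnegative superpotential. As $n=2$, all arrows would have
degree $0$, so $d_1=0$. There would then be just two arrows, of weights $1$ and $m$,
and $A\cong k\langle x,y\rangle/(yx-qxy)$ for some $q\ne0$. The abelianization of
this algebra is reduced, whereas that of $A$ is $k[x,y]/(x^{m+1})$. This is a
contradiction.

If $\ch k\nmid\ell$, then $\nu$ is not semisimple. If $\ch k\mid\ell$, then $\nu$ is
the identity. So neither hypothesis of Theorem \ref{minimal} can be omitted.
\end{example}

\begin{proposition}\label{sharp}
For every field and every $n\ge2$ there is a twisted Calabi-Yau algebra of dimension
$n$, with $S=k$, that has no nonnegative superpotential. If $\ch k\ne2$ and $n\ge6$,
it can be chosen to be generated in weight one.
\end{proposition}

For a connected graded algebra $B$ of global dimension $m$, with a graded
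automorphism $g$, consider the following property.
\begin{itemize}
\item[$(*)$] Some nonzero class in $\Tor^B_m(k,k)$ is represented by a bar cycle in
$\bar B^{\otimes m}$ that is an eigenvector of $g$.
\end{itemize}

\begin{lemma}\label{descent}
\begin{enumerate}
\item If $A$ is connected and has a nonnegative superpotential, then $(A,\nu)$
satisfies $(*)$.
\item Let $E=B[t;\phi,\partial]$ be a graded Ore extension of global dimension
$m+1$, with $\phi$ an automorphism and $B$ of global dimension $m$. Let $g$ be a
graded automorphism of $E$ preserving $B$ and $kt$. If $(E,g)$ satisfies $(*)$, then
so does $(B,g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use one observation twice. Let $(F_i\otimes B)_{i\ge0}$ be a free resolution of
the right module $k$, with a compatible action of $g$ that preserves each $F_i$. The
standard contracting homotopy $s$ of the bar resolution commutes with $g$. Hence so
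does the comparison map $\psi$ to the bar resolution, defined recursively by
$\psi(f)=s\psi(df)$ for $f\in F_i$.

(1) With no arrows of negative degree, $\pi$ is the projection onto $H_0(\Gamma)$.
So $\pi\sigma=\nu\pi$, and the observation applies to $k\otimes_A\cW=W\otimes A$.
The image of the invariant element $Dz\in W_n$ is the required cycle.

(2) Let $M=E/E\bar B=\bigoplus_ikt^i$. Right multiplication by $t$ gives an exact
sequence of left $E$-modules $0\to M\to M\to k\to0$. The connecting map
$\Tor^E_{m+1}(k,k)\to\Tor^E_m(k,M)$ is injective, because
$\Tor_{m+1}^E(k,M)=\Tor^B_{m+1}(k,k)=0$. It sends a cycle $\zeta$ to the boundary of
$\zeta\otimes1$ divided by $t$, so it takes eigenvectors to eigenvectors.

Over $B$, the bar resolution $\bar E^{\otimes\bullet}\otimes E$ is free on the
$g$-stable spaces $\bar E^{\otimes\bullet}\otimes k[t]$. Apply the observation and
then $-\otimes_Bk$. This gives an equivariant quasi-isomorphism
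$\bar E^{\otimes\bullet}\otimes M\to\bar B^{\otimes\bullet}$, which finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
Example \ref{plane} covers $n=2$. In what follows $y$ has weight $2$ and all other
variables have weight $1$. We use two algebras.
\begin{itemize}
\item[(a)] Let $R=k[u,y]$, with $\phi(u)=u$ and $\phi(y)=y+u^2$. Put $A=R[t;\phi]$.
\item[(b)] Let $R=k[u,x,a,y]$. Let $\phi$ fix $u$ and $x$, with $\phi(a)=a+x$ and
$\phi(y)=y+u^2$. The derivation $\partial=u^2\partial_x+y\partial_a$ commutes with
$\phi$. Put $A=R[b;\partial][t;\phi]$, where $\phi(b)=b$. Since $y=ba-ab$, this algebra
is generated in weight one.
\end{itemize}
They have dimensions $3$ and $6$. We reach all higher dimensions by adjoining
central variables, which are further Ore extensions.

By \cite[Theorem 3.3]{LWW}, an Ore extension of a twisted Calabi-Yau algebra by an
automorphism $\phi$ and a $\phi$-derivation is twisted Calabi-Yau of dimension one
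higher. On the coefficient ring, its Nakayama automorphism is the old one composed
with $\phi^{\pm1}$, the sign depending on conventions. So $A$ is twisted Calabi-Yau and
$\nu|_R=\phi^{\pm1}$.

In (b), the algebra has a $\Z^3$-grading refining the weight, with
\[
u\mapsto(1,0,0),\quad y\mapsto(2,0,0),\quad a,x\mapsto(0,1,0),\quad
b\mapsto(2,-1,0),\quad t\mapsto(0,0,1).
\]
Omitting $a,x,b$ gives such a grading in (a), and each central variable contributes
one more copy of $\Z$. The bimodule $\Ext^n_{A^e}(A,A^e)$ inherits this grading, so
$\nu$ preserves it. Hence $b$, $t$ and the central variables are eigenvectors of
$\nu$.

Suppose that $A$ has a nonnegative superpotential. By Lemma \ref{descent}, $(R,\phi)$
satisfies $(*)$. As $\phi$ is unipotent, we get a $\phi$-invariant bar cycle $\zeta$
generating the top Tor group of $R$. The class of $\zeta$ is a nonzero multiple of the
antisymmetrized tensor product of the variables.

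Let $u^*,x^*,a^*,y^*,q$ be the linear forms on $R$ giving the coefficients of the
monomials $u,x,a,y,u^2$. Then $q\phi=q+y^*$ and $x^*\phi=x^*+a^*$, while $u^*$ and
$a^*$ are invariant. Put $\chi=u^*$ in (a), and
$\chi=u^*\otimes(x^*\otimes a^*-a^*\otimes x^*)$ in (b). In both cases $\chi$ is
invariant, so
\[
(q\otimes\chi)\circ\phi-q\otimes\chi=y^*\otimes\chi .
\]
The left side vanishes on $\zeta$. The right side is a cocycle, and its value on the
antisymmetrized product is $\pm1$ in (a) and $\pm2$ in (b). This is a contradiction.
\end{proof}

\begin{remark}
For a Koszul algebra, the superpotential of \cite{BSW} is itself a $\nu$-invariant bar
cycle representing the top Tor class. The algebras in (b) have no such cycle. So the
original form of the theorem cannot extend to them, even if one enlarges the space of
generators to all of $\bar A$.
\end{remark}

\end{document}
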